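\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
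\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A sharp volume bound for finite groups acting on complex parallelizable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that the Jordan constant of the automorphism group of a compact complex parallelizable manifold of dimension $n$ is at most $c(n)$ times the square of its normalized volume, and that the exponent $2$ is optimal for every $n \geqslant 3$. The bound also holds for non-compact quotients of complex Lie groups by lattices. Along the way we use transcendence theory to describe the $\Ad$-unipotent elements of lattices in complex solvable Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of C. Jordan, a finite subgroup of $\mathrm{GL}_n(\CC)$ is abelian up to an index bounded in terms of $n$. The following terminology is due to V. Popov \cite{Pop11}.

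\begin{definition} The {\em Jordan constant} $J(\mathcal{G})$ of a group $\mathcal{G}$ is the supremum, over finite subgroups $F \subset \mathcal{G}$, of the least index of a normal abelian subgroup of $F$. The group $\mathcal{G}$ is {\em Jordan} if $J(\mathcal{G}) < \infty$.
\end{definition}

It is not known whether $\Aut(X)$ is Jordan for every compact complex manifold $X$. The known cases include the following.
\begin{itemize}
\item Projective manifolds were treated by S. Meng and D.-Q. Zhang \cite{MZ18}, K\"ahler manifolds by J. Kim \cite{Kim18}, and Fujiki's class $\mathcal{C}$ by S. Meng, F. Perroni and D.-Q. Zhang \cite{MPZ22}.
\item Surfaces were treated by Yu. Prokhorov and C. Shramov \cite{PS21}.
\item Parallelizable manifolds, that is, those with trivial holomorphic tangent bundle, were treated by A. Golota \cite[Theorem 1.6]{Gol23}.
\end{itemize}

A compact parallelizable manifold has the form $\Gamma \backslash G$, where $G$ is a simply connected complex Lie group and $\Gamma$ is a cocompact lattice \cite[Theorem 1]{Wa54}. Golota derives his theorem from the boundedness of finite subgroups of $\mathrm{Out}(\Gamma)$. J. Daura Serrano \cite{DS24} has since proved this boundedness for lattices in all connected real Lie groups. These results are qualitative, and \cite[Question 7.4]{Gol23} asks for an effective bound on $J(\Aut(X))$ in terms of $G$ and $\Gamma$.

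We answer this question with a bound of Hurwitz type, which is optimal up to a factor depending on the dimension. We allow $\Gamma$ to be any lattice, not necessarily cocompact.

\begin{definition}\label{volume} Let $X = \Gamma \backslash G$. A left-invariant Riemannian metric on $G$ is {\em admissible} for $X$ if
\begin{enumerate}
\item $|[x, y]| \leqslant |x|\,|y|$ for all $x, y$ in the Lie algebra $\fg$ of $G$;
\item there is a point of $X$ at which every non-contractible loop has length at least $1$.
\end{enumerate}
The {\em normalized volume} $v(X)$ is the infimum of $\vol(X)$ over all admissible metrics.
\end{definition}

Every left-invariant metric becomes admissible after multiplication by a large constant. Since $\fg = H^0(X, T_X)$ (Proposition \ref{affine}), the number $v(X)$ depends only on the complex manifold $X$. The scalar curvature of a left-invariant Hermitian metric equals $-\frac14 \sum_{i,j} |[e_i, e_j]|^2$ for a real orthonormal basis $(e_i)$, by \cite[7.39]{Bes87}. So a Hermitian metric is admissible if its scalar curvature is at least $-1/2$ and its injectivity radius at some point of $X$ is at least $1$.

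Here is our main result.

\begin{theorem}\label{main} For every $n$ there is a constant $c(n)$ with the following property. Let $X$ be a compact complex parallelizable manifold of dimension $n$ or, more generally, the quotient of an $n$-dimensional simply connected complex Lie group $G$ by a lattice. Then
$$J(\Aut(X)) \leqslant c(n)\, v(X)^2.$$
Moreover, every finite subgroup of $\Aut(X)$ has a normal nilpotent subgroup of index at most $c(n)\,v(X)$. If the nilradical of $G$ is abelian, then $J(\Aut(X)) \leqslant c(n)\, v(X)$.
\end{theorem}

A finer bound, in terms of three separate invariants of $\Gamma \subset G$, is given in Theorem \ref{refined}. In dimension at most $2$ the manifolds in question are tori. In all other dimensions the exponents cannot be lowered.

\begin{theorem}\label{sharp} Let $n \geqslant 3$. For each of the properties below there exist $b > 0$ and a sequence of compact parallelizable manifolds $X$ of dimension $n$ with this property and with $v(X) \to \infty$.
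\begin{enumerate}
\item $J(\Aut(X)) \geqslant b\, v(X)^2$.
\item The nilradical of $G$ is abelian, and $\Aut(X)$ contains a non-abelian finite simple group of order at least $b\, v(X)$.
\end{enumerate}
Furthermore, for every $\varepsilon \in (0, 1)$ there is a sequence of compact parallelizable manifolds $X$ of fixed dimension, with $v(X) \to \infty$, and finite subgroups of $\Aut(X)$ in which every abelian subgroup, normal or not, has index at least $v(X)^{2 - \varepsilon}$.
\end{theorem}

We use the following conventions. The letter $c$ denotes positive constants, which may change from line to line and depend only on the dimensions of the groups and spaces involved. The center of a group $H$ is $Z(H)$, and Lie algebras are denoted by Gothic letters. Simply connected groups are connected. A lattice in a real or complex vector space is a discrete cocompact subgroup. We write $\mathcal{L} = \{z \in \CC \mid e^z \in \overline{\QQ}\}$; this is a vector space over $\QQ$.

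To make the constant in Theorem \ref{main} independent of $G$, we prove the following structural result.

\begin{theorem}\label{unipotent} Let $R$ be a simply connected solvable complex Lie group with nilradical $N$. If $g$ belongs to a lattice in $R$ and $\Ad g$ is unipotent, then $g \in N \cdot Z(R)$.
\end{theorem}

This is false for real groups. For instance, let $t \in \RR$ act on $\RR^2 \oplus \CC$ by $(x, y, z) \mapsto (x + ty, y, e^{2\pi i t}z)$, and take the generator of the first factor in the lattice $\ZZ \ltimes (\ZZ^2 \oplus \ZZ[i])$. In the complex case such examples are ruled out by transcendence theory.

The paper is organized as follows. Section 2 lists the tools we need from group theory, linear algebra and number theory. Section 3 describes the lattice $\Gamma$ and the automorphisms of $X$. In Section 4 we estimate normalizers of lattices in nilpotent groups by means of the non-commutative rank; this is the source of the exponent $2$. Theorem \ref{unipotent} is proved in Section 5, and Theorems \ref{main} and \ref{sharp} in Section 6. The proofs do not use the results of \cite{Gol23, DS24} or Mostow rigidity.

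\section{Preliminaries}

The first assertion below combines Jordan's theorem with the theorem of A. Chermak and A. Delgado \cite{CD89} (see \cite[Theorem 1.41]{Isa08}). The second is Minkowski's theorem.

\begin{theorem}\label{jordan} A finite subgroup of $\mathrm{GL}_m(\CC)$ has a characteristic abelian subgroup of index at most $c(m)$. A finite subgroup of $\mathrm{GL}_m(\ZZ)$ has order at most $c(m)$.
\end{theorem}

The next theorem is due to D. Kazhdan and G. Margulis (see \cite[Chapter XI]{Rag72}).

\begin{theorem}\label{KM} In a connected semisimple Lie group with trivial center and without compact factors, equipped with a Haar measure, the covolumes of lattices have a positive lower bound.
\end{theorem}

For a discrete subgroup $L$ of a Euclidean space, $\covol(L)$ denotes its covolume in its real span, with $\covol(0) = 1$. By Hermite's theorem, $L$ has a {\em reduced basis} $e_1, \ldots, e_m$, which satisfies
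\begin{equation}\label{hermite} |e_1| \cdots |e_m| \leqslant c \covol(L). \end{equation}
By Hadamard's inequality, the dual basis $\xi_1, \ldots, \xi_m$ then satisfies $|\xi_i| \leqslant c/|e_i|$.

We use Kronecker's argument on algebraic integers in the following form.

\begin{lemma}\label{kronecker} Let $U \subset (\CC^*)^k$ be a subgroup such that $\prod_j (t - u_j)(t - \bar{u}_j) \in \ZZ[t]$ for all $u \in U$. Define $\Log \colon U \to \RR^k$ by $\Log(u) = (\log|u_j|)_j$. Then $|\ker \Log| \leqslant c$, the group $\Log(U)$ is discrete, and $\covol(\Log(U)) \geqslant 1/c$. If $u \in U$ and $|u_j - 1| < 1$ for all $j$, then $u = 1$.
\end{lemma}

\begin{proof} If $|\Log(u)| \leqslant 1$, then the coefficients of the polynomial are bounded. So there are at most $c$ such elements $u$. This bounds the kernel. Taking multiples, we also see that non-zero vectors of $\Log(U)$ have length at least $1/c$, and \eqref{hermite} gives the bound on the covolume. For the last assertion, $u_j - 1$ is an algebraic integer all of whose conjugates have modulus less than $1$, so it is zero.
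\end{proof}

The following description of the non-commutative rank of a space of matrices is due to M. Fortin and C. Reutenauer \cite[Theorem 1]{FR04} and to G. Ivanyos, Y. Qiao and K. V. Subrahmanyam \cite[Theorem 1.5]{IQS18}. The first linear bound for $d$ was found by H. Derksen and V. Makam \cite{DM17}.

\begin{theorem}\label{ncrank} Let $B_1, \ldots, B_l$ be rational $m \times m$ matrices. Let $s$ be the maximum of
$$\dim P - \dim (B_1P + \cdots + B_lP)$$
over all subspaces $P \subset \QQ^m$. Then for some positive integer $d \leqslant m + 1$ there are rational $d \times d$ matrices $T_1, \ldots, T_l$ such that $\sum_j B_j \otimes T_j$ has rank $d(m - s)$.
\end{theorem}

Finally, we need the theorem of A. Baker \cite[Theorem 2.1]{Bak75}.

\begin{theorem}\label{baker} Elements of $\mathcal{L}$ which are linearly independent over $\QQ$ are linearly independent over $\overline{\QQ}$. Equivalently, the multiplication map $\overline{\QQ} \otimes_{\QQ} \mathcal{L} \to \CC$ is injective.
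\end{theorem}

\section{Lattices and parallelizable manifolds}

We begin with Mal'cev's theory (see \cite[Chapter II]{Rag72}). Let $\Lambda$ be a lattice in a simply connected nilpotent real Lie group $N$. The $\QQ$-span $\fn_{\QQ}$ of $\log \Lambda$ is a $\QQ$-form of the real Lie algebra $\fn$, and the $\ZZ$-span $L$ of $\log \Lambda$ is a lattice in $\fn$. The set $N_{\QQ} = \exp \fn_{\QQ}$ is a group whose finitely generated subgroups are discrete. A subalgebra is rational exactly when $\Lambda$ meets the corresponding subgroup in a lattice. By \cite[Chapter 6, Theorem 5]{Seg83}, the group $\Lambda$ lies between two lattices whose logarithms are additive groups and whose mutual index is bounded in terms of $\dim N$. Hence
\begin{equation}\label{segal} qL \subset \log \Lambda \subset L \end{equation}
for some positive integer $q \leqslant c$.

Now let $G$ be a simply connected complex Lie group of dimension $n$, with radical $R$ and nilradical $N$. Put $S = G/R$ and $\fa = R/N$. We identify $\fa$ with the vector space $\fr/\fn$ and denote the projections of $R$ and $\fr$ to $\fa$ by a bar. Since $[\fg, \fr] \subset \fn$, we have $G/N = S \times \fa$. For the next theorem see \cite{Mos71} and \cite[Theorem 3.5.3]{Win98}.

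\begin{theorem}\label{hered} Let $\Gamma \subset G$ be a lattice. Then $\Gamma_R = \Gamma \cap R$ and $\Gamma_N = \Gamma \cap N$ are cocompact lattices in $R$ and $N$. The groups $\Gamma_S = \Gamma/\Gamma_R$ and $\Gamma_{\fa} = \Gamma_R/\Gamma_N$ are lattices in $S$ and $\fa$.
\end{theorem}

Let $k = \dim_{\CC} \fn$, and let $\alpha_1, \ldots, \alpha_k$ be the weights of $\fr$ on $\fn$, counted with multiplicity. They vanish on $\fn$, so they define a complex linear map and a real linear map
$$\alpha = (\alpha_1, \ldots, \alpha_k) \colon \fa \to \CC^k, \qquad \ell = \re \alpha \colon \fa \to \RR^k.$$
The map $\alpha$ is injective, because $\fn$ is the set of $\ad$-nilpotent elements of $\fr$. We put $\fa_0 = \ker \ell$.

\begin{lemma}\label{weights} We have $\alpha(\Gamma_{\fa}) \subset \mathcal{L}^k$, and $\ell(\Gamma_{\fa})$ is discrete. The group $\Gamma_{\fa} \cap \fa_0$ is a lattice in $\fa_0$, and $\alpha$ maps it into $2\pi i\,\QQ^k$.
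\end{lemma}

\begin{proof} For $\gamma \in \Gamma_R$, the operator $\Ad \gamma$ on $\fn$ has eigenvalues $e^{\alpha_j(\bar\gamma)}$. It preserves the lattice spanned by $\log \Gamma_N$, so its characteristic polynomial over $\RR$ has integer coefficients. Thus these eigenvalues are algebraic, and Lemma \ref{kronecker} applies to $U = \exp \alpha(\Gamma_{\fa})$. It shows that $\ell(\Gamma_{\fa})$ is discrete and that $\exp \alpha(\Gamma_{\fa} \cap \fa_0)$ is finite. By discreteness the rank of $\ell(\Gamma_{\fa})$ is $\dim_{\RR} \ell(\fa)$. Hence $\Gamma_{\fa} \cap \fa_0$ has rank $\dim_{\RR} \fa_0$.
\end{proof}

The following description of automorphisms is due to J. Winkelmann \cite[Chapter 5]{Win98}. We recall the argument. Elements of $G$ are identified with left translations of $G$.

\begin{proposition}\label{affine} Let $\Gamma \subset G$ be a lattice and $X = \Gamma \backslash G$. Then $H^0(X, T_X) = \fg$. Every lift $\delta \colon G \to G$ of an automorphism of $X$ can be written as
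$$\delta(x) = a_{\delta}\, \varphi_{\delta}(x) = \psi_{\delta}(x)\, a_{\delta},$$
where $a_{\delta} \in G$ and $\varphi_{\delta}, \psi_{\delta}$ are automorphisms of the complex Lie group $G$. The maps $\varphi$ and $\psi$ are homomorphisms, and $\delta g \delta^{-1} = \psi_{\delta}(g)$ for all $g \in G$. In particular, $\psi_{\delta}(\Gamma) = \Gamma$.
\end{proposition}

\begin{proof} A holomorphic function on $X$ is constant on the compact connected fibers of $X \to \Gamma_S \backslash S$. So it comes from a $\Gamma_S$-invariant function on $S$. The isotypic components of the latter under the right action of a maximal compact subgroup are $\Gamma_S$-invariant regular functions. They are constant by the Borel density theorem. Thus $H^0(X, \mathcal{O}_X) = \CC$, and the holomorphic vector fields on $X$ are the left-invariant ones.

Consequently $\delta$ induces an automorphism of $\fg$, which integrates to an automorphism $\varphi_{\delta}$ of $G$. The map $\delta \circ \varphi_{\delta}^{-1}$ preserves every left-invariant field, so it is the left translation by some $a_{\delta}$. Put $\psi_{\delta}(x) = a_{\delta}\varphi_{\delta}(x)a_{\delta}^{-1}$. Then $\delta(gx) = \psi_{\delta}(g)\delta(x)$, which gives the remaining assertions.
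\end{proof}

\section{Normalizers of lattices in nilpotent Lie groups}

In this section $\Lambda$ is a lattice in a simply connected nilpotent Lie group $N$ of real dimension $m$. The lattice $L$ and the integer $q$ are as in \eqref{segal}.

\begin{definition}\label{nu} Let $\nu(\Lambda)$ be the infimum of $\vol(\Lambda \backslash N)$ over all Euclidean norms on $\fn$ such that $|[x, y]| \leqslant |x|\,|y|$ for $x, y \in \fn$ and $|\log \gamma| \geqslant 1$ for $\gamma \in \Lambda \setminus \{1\}$. For the trivial group put $\nu(\Lambda) = 1$.
\end{definition}

We first single out an abelian subgroup of $N$, by transferring the measuring argument of \cite{CD89} to Lie algebras. For a rational subspace $P \subset \fn$, let $C(P)$ be its centralizer, and put
$$\mu(P) = \dim P + \dim C(P).$$

\begin{lemma}\label{CD} Among the rational subspaces on which $\mu$ is maximal there is a smallest one, $\fm$. It is an abelian ideal containing the center of $\fn$, and it is invariant under all automorphisms of $\fn_{\QQ}$.
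\end{lemma}

\begin{proof} We have $C(P + Q) = C(P) \cap C(Q)$ and $C(P \cap Q) \supset C(P) + C(Q)$. Therefore
$$\mu(P \cap Q) + \mu(P + Q) \geqslant \mu(P) + \mu(Q),$$
and the maximizers are closed under intersection. The smallest one is invariant under all rational automorphisms. These include $\exp(\ad x)$ for $x \in \fn_{\QQ}$, so it is an ideal. Since $\mu(C(\fm)) \geqslant \mu(\fm)$, we get $\fm \subset C(\fm)$. If $\fm$ did not contain the center, adding the center would increase $\mu$.
\end{proof}

The prototype of the next estimate is Yu. Zarhin's formula for the Jordan constant of a theta group \cite[Theorem 6.1]{Zar19}, which involves the Pfaffian of a single skew form. Here the bracket gives a whole space of skew forms, and Theorem \ref{ncrank} supplies a suitable determinant.

\begin{proposition}\label{normalizer} Let $M = \exp \fm$, and let $W$ be the normalizer of $\Lambda$ in $N$. Then $\nu(\Lambda) \geqslant 1/c$ and
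$$[WM : \Lambda M] \leqslant c\, \nu(\Lambda)^2.$$
\end{proposition}

\begin{proof} Fix a norm as in Definition \ref{nu} and put $v = \vol(\Lambda \backslash N)$. Consider the additive group
$$L' = \{x \in \fn \mid m!\,[x, L] \subset L\}.$$
For $w \in W$, the unipotent operator $\Ad w$ preserves $L$, and
$$\ad(\log w) = \sum_{j = 1}^{m} \frac{(-1)^{j - 1}}{j}(\Ad w - 1)^j.$$
Hence $\log W \subset L'$, and in particular $L \subset L'$.

Choose a complete flag of rational ideals $0 = \fn_0 \subset \cdots \subset \fn_m = \fn$ passing through $\fm$. Intersect the sets $\log \Lambda$, $\log W$, $L$, $L'$ with $\fn_i$, and denote the images in the line $\fn_i/\fn_{i - 1}$ by $\Lambda_i$, $W_i$, $L_i$, $L'_i$. These are subgroups, with $qL_i \subset \Lambda_i \subset L_i$ and $W_i \subset L'_i$. Covolumes and indices are multiplicative along the flag. So $\covol(L) \leqslant v$, and
\begin{equation}\label{linearize} [WM : \Lambda M] = \prod_{i > \dim \fm} [W_i : \Lambda_i] \leqslant q^m \prod_{i > \dim \fm} [L'_i : L_i] = q^m\, [L' + \fm : L + \fm]. \end{equation}

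Let $e_1, \ldots, e_m$ be a reduced basis of $L$, and let $\xi_1, \ldots, \xi_m$ be the dual basis of the dual lattice $L^*$. By \eqref{hermite} and \eqref{segal},
\begin{equation}\label{basis} |e_i| \geqslant 1/q, \qquad |\xi_i| \leqslant c, \qquad |e_1| \cdots |e_m| \leqslant cv. \end{equation}
In particular, $v \geqslant 1/c$. Define linear maps $B_j \colon \fn \to \fn^*$ by
$$B_j(x)(y) = m!\, \xi_j([x, y]), \qquad 1 \leqslant j \leqslant m.$$
They send $L'$ to $L^*$. For a rational subspace $P$, the space $\sum_j B_jP$ is the annihilator of $C(P)$, so
$$\dim P - \dim \sum_j B_jP = \mu(P) - m.$$
The maximum $s$ of this quantity is therefore attained at $\fm$. By Theorem \ref{ncrank} there are $d \leqslant m + 1$ and $d \times d$ matrices $T_j$ such that some minor of size $d(m - s)$ of
$$\Omega = \sum_j B_j \otimes T_j \colon \fn^{\oplus d} \to (\fn^*)^{\oplus d}$$
is non-zero. This minor is a polynomial of degree at most $dm$ in the entries of the $T_j$. So we may choose these entries in $\{0, 1, \ldots, dm\}$ and keep the minor non-zero. Then $\dim \ker \Omega \leqslant ds$. On the other hand, $\Omega$ maps $\fm^{\oplus d}$ into $(\sum_j B_j\fm)^{\oplus d}$, whose dimension is smaller by $ds$. It follows that
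$$\ker \Omega \subset \fm^{\oplus d}.$$
Consequently
$$[L' + \fm : L + \fm]^d \leqslant [\Omega(L'^{\oplus d}) : \Omega(L^{\oplus d})] \leqslant [(L^*)^{\oplus d} \cap \mathrm{Im}\,\Omega : \Omega(L^{\oplus d})].$$
The last index is the greatest common divisor of the minors of size $\mathrm{rk}\,\Omega$ of the integer matrix $\Omega$; it is $1$ if $\Omega = 0$.

An entry of $\Omega$ in a row belonging to $e_i$ and a column belonging to $e_j$ has absolute value at most $c|e_i||e_j|$. There are $d$ rows and $d$ columns for each $e_i$. By \eqref{basis}, every minor has absolute value at most $c(|e_1| \cdots |e_m|)^{2d} \leqslant cv^{2d}$. Thus $[L' + \fm : L + \fm] \leqslant cv^2$. It remains to apply \eqref{linearize} and take the infimum over all norms.
\end{proof}

\section{Unipotent elements of lattices in solvable Lie groups}

In this section we prove Theorem \ref{unipotent}. We keep the notation of Section 3, with $G = R$.

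The first lemma is a known extension of the six exponentials theorem to several variables; see the work of E. Bombieri and S. Lang \cite{BL70} and the much more general results of M. Waldschmidt \cite{Wal81}. We give the proof by Schneider's method in the form we need.

\begin{lemma}\label{sixexp} Let $\Lambda$ be a lattice in a complex vector space $E$ of dimension $d$. The complex linear forms $y$ on $E$ with $y(\Lambda) \subset \mathcal{L}$ form a $\QQ$-vector space of dimension at most $2d$.
\end{lemma}

\begin{proof} We may assume $d \geqslant 1$. Suppose that $y_1, \ldots, y_{2d + 1}$ are such forms, linearly independent over $\QQ$. All the numbers $e^{y_j(x)}$ with $x \in \Lambda$ lie in one number field. Fix a Hermitian norm on $E$, and let $B_r$ be the ball of radius $r$ about $0$. The positive constants $b_i$ below depend only on these data.

Let $r_0$ be large and $D = \lceil b_1 r_0^{2d/(2d + 1)} \rceil$, with $b_1$ sufficiently large. By Siegel's lemma there are integers $p_{\lambda}$, not all zero, with $|p_{\lambda}| \leqslant e^{b_2 D r_0}$, such that the function
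$$f(z) = \sum_{\lambda \in \{0, \ldots, D - 1\}^{2d + 1}} p_{\lambda} \exp\Big(\sum_j \lambda_j y_j(z)\Big)$$
vanishes on $\Lambda \cap B_{r_0}$. The exponents are distinct linear forms, so $f$ is not identically zero. For $r \geqslant r_0$ we have $\log|f| \leqslant b_3 Dr$ on $B_{4r}$. By Liouville's inequality, for $x \in \Lambda \cap B_{2r}$ either $f(x) = 0$ or $\log|f(x)| \geqslant -b_4 Dr$.

Suppose that $f$ vanishes on $\Lambda \cap B_r$ for some $r \geqslant r_0$. Apply Lelong's lower bound for the volume of the zero divisor of $f$ in disjoint balls of a fixed radius around these points. It shows that the Riesz measure of $\log|f|$ gives $B_{2r}$ mass at least $b_5 r^{2d}$. By scaling, the negative Green function of $B_{4r}$ is at most $-b_6 r^{2 - 2d}$ on $B_{2r} \times B_{2r}$. The Poisson--Jensen formula now gives
\begin{equation}\label{schwarz} \log|f| \leqslant b_3 Dr - b_5 b_6 r^2 \quad \text{on } B_{2r}. \end{equation}
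Since $D = o(r_0)$, for large $r_0$ the right-hand side is less than $-b_4 Dr$. So $f$ vanishes on $\Lambda \cap B_{2r}$. By induction, \eqref{schwarz} holds for all $r = 2^j r_0$. Letting $j \to \infty$, we get $f = 0$, a contradiction.
\end{proof}

\begin{proposition}\label{forms} Let $\beta \colon \fa \to \CC$ be a complex linear form with $\beta(\Gamma_{\fa}) \subset \overline{\QQ}$. Then $\beta$ vanishes on $\fa_0$.
\end{proposition}

\begin{proof} Identify $\fa$ with its image under $\alpha$, so that $\fa_0 = \fa \cap i\RR^k$. By Lemma \ref{weights}, the real space $\fa_0$ has a basis $2\pi i\,p_1, \ldots, 2\pi i\,p_t \in \Gamma_{\fa}$ with $p_j \in \QQ^k$. Let $V \subset \fa$ be the complex span of the $p_j$. We claim that $\Gamma_{\fa} \cap V$ is a lattice in $V$.

Every linear form $\xi$ on $\CC^k$ with rational coefficients which vanishes on $V$ defines an element of $E = (\fa/V)^*$. These elements span $E$ over $\RR$. Indeed, otherwise there is $x \in \fa \setminus V$ with $\xi(\re x) = \re \xi(x) = 0$ for all such $\xi$. Then $\re x \in V$, and hence $x - \re x \in \fa \cap i\RR^k \subset V$. This gives $x \in V$, a contradiction.

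So some of these elements generate a lattice $\Lambda \subset E$. The image of $\Gamma_{\fa}$ in $\fa/V = E^*$ consists of forms which map $\Lambda$ into $\mathcal{L}$. By Lemma \ref{sixexp}, this image has rank at most $2\dim_{\CC}(\fa/V)$. Therefore the discrete group $\Gamma_{\fa} \cap V$ has rank at least $2\dim_{\CC} V$, which proves the claim.

Put $\beta_j = \beta(2\pi i\,p_j) \in \overline{\QQ}$, and let $a = \sum_j \lambda_j p_j \in \Gamma_{\fa} \cap V$. The $\lambda_j$ are rational linear combinations of the coordinates of $a$, so they lie in $\mathcal{L}$. We have
$$\sum_j \beta_j \lambda_j - \beta(a) \cdot 2\pi i = 0.$$
By Theorem \ref{baker}, this relation holds already in $\overline{\QQ} \otimes_{\QQ} \mathcal{L}$. Applying the $\QQ$-linear map $\re \colon \mathcal{L} \to \mathcal{L}$ to the second factor, we obtain $\sum_j \beta_j \re \lambda_j = 0$. By the claim, the vectors $(\re \lambda_j)_j$ span $\RR^t$ as $a$ varies. Hence all $\beta_j$ are zero.
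\end{proof}

The next lemma will produce forms to which Proposition \ref{forms} applies. It is close in spirit to Winkelmann's results on complex multiplication for complex nilmanifolds \cite[Chapter 9]{Win98}.

\begin{lemma}\label{centroid} Let $U_1, U_2, U_3$ be finite-dimensional complex vector spaces, each with a $\QQ$-form of the underlying real space. Let $\omega \colon U_1 \times U_2 \to U_3$ be complex bilinear and defined over $\QQ$. Put $K = \{x \mid \omega(x, U_2) = 0\}$; this is a rational complex subspace. Then, in a rational basis of $U_1/K$, the matrix of multiplication by $i$ has algebraic entries.
\end{lemma}

\begin{proof} Consider the triples $(t_1, t_2, t_3)$ of real linear endomorphisms of $U_1, U_2, U_3$ such that
$$\omega(t_1x, y) = \omega(x, t_2y) = t_3\,\omega(x, y) \quad \text{for all } x, y.$$
They form a real vector space which is defined over $\QQ$ and contains $(i, i, i)$. Each $t_1$ preserves $K$. For two such triples we have
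$$\omega(t_1t_1'x, y) = \omega(t_1'x, t_2y) = t_3'\,\omega(x, t_2y) = t_3'\,\omega(t_1x, y) = \omega(t_1't_1x, y).$$
So the operators $t_1$ commute on $U_1/K$. Thus multiplication by $i$ lies in $\mathcal{A} \otimes \RR$ for a commutative algebra $\mathcal{A}$ of rational matrices. The algebra $\mathcal{A} \otimes \CC$ is a finite product of local rings, so the equation $t^2 = -1$ has finitely many solutions in it. These solutions are permuted by the field automorphisms of $\CC$. Hence their entries are algebraic.
\end{proof}

We also need a Cartan subalgebra compatible with the lattice. This is a version of the standard construction of nilpotent almost-supplements in polycyclic groups (compare \cite[Chapter 3]{Seg83}). The rational structure on $\fn$ is the one defined by $\Gamma_N$. Note that $N_{\QQ}\Gamma_R$ is a group, and that it meets $N$ in $N_{\QQ}$.

\begin{lemma}\label{cartan} There is a closed simply connected nilpotent complex subgroup $H \subset R$ with $R = NH$, and a lattice $\Lambda \subset H$ which is contained in $N_{\QQ}\Gamma_R$ and projects onto $\Gamma_{\fa}$.
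\end{lemma}

\begin{proof} Choose $\gamma \in \Gamma_R$ such that $\re \alpha_j(\bar\gamma) \neq 0$ whenever $\alpha_j \neq 0$. Write $\fr = \fh \oplus \fp$, where $\fh$ is the generalized eigenspace of $\Ad \gamma$ for the eigenvalue $1$, and $\fp \subset \fn$ is the sum of the others. Then $[\fh, \fh] \subset \fh$ and $[\fh, \fp] \subset \fp$. The decomposition $\fn = (\fh \cap \fn) \oplus \fp$ is rational. Every ideal of $\fr$ is the sum of its intersections with $\fh$ and $\fp$.

Using a complete flag of complex ideals of $\fr$, we see that the weights of $\fh$ on itself are zero, and that its weights on $\fp$ are the non-zero $\alpha_j$. So $\fh$ is nilpotent. If $x \in \fh$ is chosen with $\bar{x} = \bar\gamma$, then $\ad x$ is invertible on $\fp$. Like every connected Lie subgroup of $R$, the group $H = \exp \fh$ is closed and simply connected. We have $R = NH$ and $H \cap N = \exp(\fh \cap \fn)$.

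Let $N = N^1 \supset N^2 \supset \cdots$ be the lower central series. Every element of $N^jH$ can be written as
\begin{equation}\label{decomp} u \exp(y)\, h, \qquad u \in N^{j + 1}, \quad y \in \fp \cap \fn^j, \quad h \in H. \end{equation}

We first show that $\gamma \in H$. Suppose that $\gamma$ has the form \eqref{decomp}. Then $\Ad(u \exp y)$ preserves $\fh$, and
$$\Ad(u \exp y)x - x \equiv [y, x] \pmod{\fn^{j + 1}}.$$
Projecting to $\fp$, we get $[y, x] \in \fp \cap \fn^{j + 1}$, and hence $y \in \fn^{j + 1}$. Thus $\gamma \in N^{j + 1}H$, and by induction $\gamma \in H$.

Next, suppose that $\delta \in N_{\QQ}\Gamma_R$ has the form \eqref{decomp}. The commutator $\gamma\delta\gamma^{-1}\delta^{-1}$ lies in $N_{\QQ}$. Since $N^j$ is central in $N$ modulo $N^{j + 1}$, we have
$$\log(\gamma\delta\gamma^{-1}\delta^{-1}) \equiv (\Ad \gamma - 1)y + \log(\gamma h \gamma^{-1} h^{-1}) \pmod{\fn^{j + 1}}.$$
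The last term lies in $\fh \cap \fn$, and $\Ad \gamma - 1$ is a rational automorphism of $\fp$. Projecting to $\fp$, we find that $y$ is congruent modulo $\fn^{j + 1}$ to some $y_0 \in \fn_{\QQ}$. Then $\exp(-y_0)\delta \in N^{j + 1}H$. By induction, the coset $N_{\QQ}\delta$ meets $H$.

So we can lift a basis of $\Gamma_{\fa}$ to $H \cap N_{\QQ}\Gamma_R$. Let $\Lambda$ be generated by these lifts and by $\Gamma_N \cap H$, which is a lattice in $H \cap N$. The group $\Lambda$ is finitely generated and nilpotent. Hence $\Lambda \cap N$ is a finitely generated subgroup of $N_{\QQ}$, so it is discrete and is a lattice in $H \cap N$. Since $\Lambda$ projects onto $\Gamma_{\fa}$, it is a lattice in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unipotent}] Take $H$ and $\Lambda$ from Lemma \ref{cartan}, and give $\fh$ the rational structure spanned by $\log \Lambda$. It projects onto $\Gamma_{\fa} \otimes \QQ$. For $x \in \fh$, let $D_x$ be the nilpotent part of the operator $\ad x$ on $\fn$. On the generalized weight space of $\fh$ with weight $\alpha_j$ it equals $\ad x - \alpha_j(\bar x)$. So $D_x$ is complex linear in $x$. If $x = \log h$ with $h \in \Lambda$, then $D_x$ is the logarithm of the unipotent part of the rational operator $\Ad h|_{\fn}$, and is therefore rational. Thus Lemma \ref{centroid} applies to
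$$\omega \colon \fh \times (\fh \oplus \fn) \to \fh \oplus \fn, \qquad \omega(x, (y, z)) = ([x, y], D_xz).$$
The kernel $\fk \subset \fh$ of this map consists of the central elements of $\fh$ which act semisimply on $\fn$.

The space $\fa/\bar{\fk}$ is a quotient of $\fh/\fk$ by a rational complex subspace. So multiplication by $i$ on $\fa/\bar{\fk}$ has an algebraic matrix in a rational basis. Hence the equation $\beta(ia) = i\beta(a)$, for real linear maps $\beta \colon \fa/\bar{\fk} \to \CC$, is a linear system with algebraic coefficients. It follows that the complex dual of $\fa/\bar{\fk}$ is spanned by forms taking algebraic values on $\Gamma_{\fa}$. By Proposition \ref{forms} all these forms vanish on $\fa_0$. Therefore $\fa_0 \subset \bar{\fk}$.

Now let $g \in \Gamma_R$ be such that $\Ad g$ is unipotent. Then $\alpha(\bar g) \in 2\pi i\,\ZZ^k$, so $\bar g \in \fa_0$, and $\bar g = \bar x$ for some $x \in \fk$. The operator $\ad x$ vanishes on $\fh$, and on $\fn$ it is semisimple with eigenvalues in $2\pi i\,\ZZ$. So $\Ad(\exp x)$ is the identity on $\fr = \fh + \fn$. Thus $\exp x \in Z(R)$ and $g \in N \exp x$.
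\end{proof}

\section{Main results}

Let $\Gamma$ be a lattice in a simply connected complex Lie group $G$ of dimension $n$, and let $X = \Gamma \backslash G$. We attach one number to each of the layers $S$, $\fa$ and $N$.
\begin{itemize}
\item Let $\sigma$ be the covolume of the image of $\Gamma$ in the adjoint group $\Ad S$, for the volume form defined by the real Killing form. If $S$ is trivial, put $\sigma = 1$.
\item Let $\rho = \covol(\ell(\Gamma_{\fa}))$. This is the regulator of the eigenvalues of $\Gamma_R$ on $\fn$.
\item Let $\nu = \nu(\Gamma_N)$, as in Definition \ref{nu}.
\end{itemize}

\begin{theorem}\label{refined} Every finite subgroup $F \subset \Aut(X)$ has normal subgroups $F_1 \supset F_2 \supset F_3$ such that $F_1$ is solvable, $F_2$ is nilpotent, $F_3$ is abelian, and
$$[F : F_1] \leqslant c(n)\,\sigma, \qquad [F_1 : F_2] \leqslant c(n)\,\rho, \qquad [F_2 : F_3] \leqslant c(n)\,\nu^2.$$
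If $N$ is abelian, then one can take $F_3 = F_2$.
\end{theorem}

\begin{proof} Let $\Delta$ be the group of all lifts to $G$ of elements of $F$, so that $\Delta/\Gamma = F$. We use the notation of Proposition \ref{affine}. We will construct normal subgroups $\Delta_1 \supset \Delta_2 \supset \Delta_3$ of $\Delta$ and let $F_j$ be their images.

{\em Step 1.} Only finitely many groups $S$ occur for a given $n$, and $\Ad S$ has finite index in $\Aut(S)$. Let $\Delta'$ be the kernel of the homomorphism $\Delta \to \Aut(S)$ induced by $\psi$. The image of $\Delta$ contains the lattice $\Ad \Gamma_S$ as a subgroup of finite index, so it meets $\Ad S$ in a lattice. Theorem \ref{KM} gives
$$[\Delta : \Delta'\Gamma] \leqslant c\sigma.$$
The group $(\Delta' \cap \Gamma)/\Gamma_R$ lies in the finite group $Z(S)$. So $\Gamma_R$ has finite index in $\Delta'$.

Through $\psi$, the group $\Delta$ acts on the lattice $\Gamma_{\fa}$, and $\Gamma$ acts trivially. Let $\Delta'' \subset \Delta'$ consist of the elements acting trivially. It is normal in $\Delta$, and $[\Delta' : \Delta''] \leqslant c$ by Theorem \ref{jordan}. For $\delta \in \Delta''$, the automorphism $\psi_{\delta}$ is trivial on both characteristic factors of $G/N = S \times \fa$. So $\delta$ acts on $G/N$ as the right translation by $a_{\delta}$. We obtain a homomorphism
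$$\Delta'' \to S \times \mathrm{GL}(\fg), \qquad \delta \mapsto (a_{\delta}^{-1}R,\ \varphi_{\delta}).$$
Its kernel is $\Delta \cap R$, which is normal in $\Delta$ and contains $\Gamma_R$. Its image is therefore a finite linear group of degree at most $c$. Let $\Delta_1$ be the preimage of the characteristic abelian subgroup given by Theorem \ref{jordan}. Then $\Delta_1$ is normal in $\Delta$, contains $\Gamma_R$ with finite index, and satisfies $[\Delta : \Delta_1\Gamma] \leqslant c\sigma$.

Commutators of elements of $\Delta_1$ lie in $R$. They also act trivially on the quotient $\fa$ of $G/N$, on which $\Delta_1$ acts by translations. Hence
\begin{equation}\label{comm} [\Delta_1, \Delta_1] \subset N. \end{equation}
In particular, $\Delta_1$ is solvable.

{\em Step 2.} By \eqref{comm}, the operators $\psi_{\delta}$, $\delta \in \Delta_1$, commute on the successive quotients of the lower central series of $\fn$. So they can be simultaneously triangularized on $\fn$. The diagonal entries give a homomorphism $\chi \colon \Delta_1 \to (\CC^*)^k$. Up to the order of coordinates, $\chi(\gamma) = \exp \alpha(\bar\gamma)$ for $\gamma \in \Gamma_R$.

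Put $\Delta_2 = \ker \chi$. It consists of the elements of $\Delta_1$ acting unipotently on $\fn$, so it is normal in $\Delta$. Every $\psi_{\delta}$ preserves the lattice spanned by $\log \Gamma_N$, so Lemma \ref{kronecker} applies to $U = \chi(\Delta_1)$. Since $\ell(\Gamma_{\fa})$ has finite index in $\Log(U)$, we get
$$[\Delta_1 : \Delta_2\Gamma_R] \leqslant c\,[\Log(U) : \ell(\Gamma_{\fa})] = \frac{c\rho}{\covol(\Log(U))} \leqslant c\rho.$$

Let $\delta \in \Delta_2$. Some power $\delta^t$ with $t \geqslant 1$ lies in $\Gamma_R$ and acts unipotently on $\fn$, hence on $\fr$. By Theorem \ref{unipotent}, we have $\delta^t \in \exp(y)Z(R)$ for some $y \in \fn$. A unipotent operator has a unique unipotent $t$-th root, so $\psi_{\delta} = \exp(\ad y/t)$ on $\fn$. Thus $\Delta_2$ acts on $N$ by inner automorphisms. Together with \eqref{comm}, this shows that $\Delta_2$ is nilpotent.

{\em Step 3.} Let $M$ and $W$ be the groups of Proposition \ref{normalizer} for the lattice $\Gamma_N$. By Step 2 we have a homomorphism
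$$\Delta_2 \to N/Z(N) \to N/M.$$
Let $\Delta_3$ be its kernel. It is normal in $\Delta$, since $\psi(\Delta)$ preserves $M$ by Lemma \ref{CD}. The group $\Delta_2$ contains and normalizes $\Gamma_N$, so its image lies between $\Gamma_NM/M$ and $WM/M$. Proposition \ref{normalizer} gives
$$[\Delta_2 : \Delta_3\Gamma_N] \leqslant c\nu^2.$$

By Theorem \ref{unipotent}, the group $\Delta_3 \cap \Gamma_R$ lies in the abelian group $M \cdot Z(R)$. So the nilpotent group $\Delta_3$ is virtually abelian. A torsion-free virtually abelian nilpotent group is abelian, and hence $[\Delta_3, \Delta_3]$ is a torsion group. By \eqref{comm} it lies in the torsion-free group $N$. Therefore $\Delta_3$ is abelian. Finally, if $N$ is abelian, then $M = N$ and $\Delta_3 = \Delta_2$.
\end{proof}

It remains to compare the three invariants with the volume.

\begin{proposition}\label{compare} Each of $\sigma$, $\rho$, $\nu$ is at least $1/c$, and $\sigma\rho\nu \leqslant c\,v(X)$.
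\end{proposition}

\begin{proof} The lower bounds follow from Theorem \ref{KM}, Lemma \ref{kronecker} and Proposition \ref{normalizer}.

Fix an admissible metric. Conjugating $\Gamma$ does not change $\sigma$, $\rho$, $\nu$. So we may assume that the point in Definition \ref{volume} is the class of the identity. Give $\fn$ the induced norm, and give $\fa$ and $\mathfrak{s} = \fg/\fr$ the quotient norms. Let $v_N$, $v_{\fa}$, $v_S$ be the resulting covolumes of $\Gamma_N$, $\Gamma_{\fa}$, $\Gamma_S$. All the groups involved contain lattices and are therefore unimodular. Integration along fibers gives
$$\vol(X) = v_S\, v_{\fa}\, v_N.$$

The inequality $|[x, y]| \leqslant |x|\,|y|$ passes to $\mathfrak{s}$. So the real Killing form of $\mathfrak{s}$ is bounded by $2n|x|\,|y|$, and $\sigma \leqslant cv_S$.

For $\gamma \in \Gamma_N \setminus \{1\}$, the path $\exp(t \log \gamma)$, $0 \leqslant t \leqslant 1$, gives a non-contractible loop of length $|\log \gamma|$. So $|\log \gamma| \geqslant 1$, and $\nu \leqslant v_N$.

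The eigenvalues of $\ad x$ are bounded by $|x|$, so $|\alpha_j(a)| \leqslant |a|$ for $a \in \fa$. If $a \in \Gamma_{\fa}$ and $|a| < \log 2$, then $|e^{\alpha_j(a)} - 1| < 1$ for all $j$. Lemma \ref{kronecker} gives $e^{\alpha_j(a)} = 1$, whence $\alpha(a) = 0$ and $a = 0$. Thus the vectors of a reduced basis $(e_i)$ of $\Gamma_{\fa}$ have length at least $\log 2$. Choose a set $I$ of indices such that the $\ell(e_i)$, $i \in I$, form a basis of $\ell(\fa)$. Then
$$\rho \leqslant \prod_{i \in I} |\ell(e_i)| \leqslant c\prod_{i} |e_i| \leqslant cv_{\fa}.$$
We multiply the three estimates and take the infimum over admissible metrics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] By Wang's theorem \cite[Theorem 1]{Wa54}, we may assume that $X = \Gamma \backslash G$ as above. Let $F \subset \Aut(X)$ be finite. Theorem \ref{refined} and Proposition \ref{compare} give
$$[F : F_3] \leqslant c\,\sigma\rho\nu^2 \leqslant c\,(\sigma\rho\nu)^2 \leqslant c\,v(X)^2, \qquad [F : F_2] \leqslant c\,\sigma\rho \leqslant c\,\sigma\rho\nu \leqslant c\,v(X).$$
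If $N$ is abelian, then $F_2 = F_3$ is abelian.
\end{proof}

For the lower bounds we use finite Heisenberg groups, as in Zarhin's work (see \cite{Zar19}), and finite quotients of Kleinian groups.

\begin{proof}[Proof of Theorem \ref{sharp}] A product of admissible metrics is admissible. Taking products with a fixed torus, we reduce (1) and (2) to the case $n = 3$. In all the sequences below the Jordan constants tend to infinity, so $v(X) \to \infty$ by Theorem \ref{main}.

Fix $r \geqslant 2$, and let $G = \CC^r \times \bigwedge^2\CC^r$ with multiplication
$$(x, z)(x', z') = (x + x',\ z + z' + x \wedge x').$$
Put $O = \ZZ[i]$. For a prime $p \equiv 3 \pmod 4$, consider the cocompact lattices
$$\Gamma_p = p^{1/2}O^r \times {\textstyle\bigwedge^2_O} O^r \ \subset\ \Gamma'_p = p^{-1/2}O^r \times p^{-1}{\textstyle\bigwedge^2_O} O^r,$$
and let $X_p = \Gamma_p \backslash G$. There is a neighborhood of the identity which meets every $\Gamma_p$ trivially. So one metric is admissible for all $X_p$, and $v(X_p) \leqslant Cp^r$ with $C$ independent of $p$.

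The commutator of $(x, z)$ and $(x', z')$ is $(0, 2x \wedge x')$. Hence $\Gamma_p$ is normal in $\Gamma'_p$, and $P = \Gamma'_p/\Gamma_p$ acts faithfully on $X_p$ by left translations. The group $P$ is a central extension of $(O/pO)^r = \mathbb{F}_{p^2}^r$ by $\bigwedge^2 \mathbb{F}_{p^2}^r$, with commutator $2x \wedge x'$. So an abelian subgroup of $P$ projects into an $\mathbb{F}_{p^2}$-line, and its index is at least $p^{2r - 2}$. For $r > 2/\varepsilon$ and large $p$, this proves the last assertion of the theorem.

Now let $r = 2$, so that $n = 3$. The signed permutation matrices of size $2$ act on $G$ by automorphisms preserving $\Gamma_p$ and $\Gamma'_p$. Together with $P$ they generate a finite group $F \subset \Aut(X_p)$. Let $A \subset F$ be a normal abelian subgroup. The image of $A \cap P$ in $\mathbb{F}_{p^2}^2$ is invariant under signed permutations and lies in a line. If it were non-zero, it would contain a vector $(x_1, x_2)$ with $x_1 \neq 0$. It would then contain both $(2x_1, 0)$ and $(0, 2x_1)$, which is impossible. Therefore
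$$[F : A] \geqslant [P : A \cap P] \geqslant p^4 \geqslant C^{-2}\,v(X_p)^2.$$
This proves (1).

For (2), let $\Gamma_0 \subset \mathrm{SL}_2(\CC)$ be the preimage of the fundamental group of a closed orientable hyperbolic $3$-manifold. By a theorem of D. Long and A. Reid \cite{LR98}, this fundamental group maps onto $\mathrm{PSL}_2(\mathbb{F}_p)$ for infinitely many primes $p$. Let $\Gamma_p \subset \Gamma_0$ be the corresponding kernels. For $p \geqslant 5$, the simple group $\mathrm{PSL}_2(\mathbb{F}_p)$ acts faithfully on $X_p = \Gamma_p \backslash \mathrm{SL}_2(\CC)$. A metric admissible for $\Gamma_0 \backslash \mathrm{SL}_2(\CC)$ is admissible for its covers. So $v(X_p) \leqslant C\,|\mathrm{PSL}_2(\mathbb{F}_p)|$ with $C$ independent of $p$.
\end{proof}

\begin{remark} The constant $c(n)$ can be computed from $n$ and from the lower bounds in Theorem \ref{KM} for the finitely many complex adjoint groups of dimension at most $n$. The transcendence results are used only qualitatively and do not affect it. We have not tried to optimize $c(n)$.
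\end{remark}

\begin{question} For a fixed group $G$, what is the least exponent $\theta$ such that $J(\Aut(X)) = O(v(X)^{\theta})$ for all its lattice quotients $X$? We have shown that $\theta \leqslant 2$ in general, that $\theta = 2$ for the three-dimensional Heisenberg group, and that $\theta = 1$ for $\mathrm{SL}_2(\CC)$.
\end{question}

\end{document}
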